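\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\title[Limit categories via a maximum principle]{The semiorthogonal decomposition of limit categories via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
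\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bgm}{B\mathbb{G}_m}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\IndL}{\operatorname{IndL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Grad}{\operatorname{Grad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wmax}{\mathrm{wt}^{\max}}
\newcommand{\wmin}{\mathrm{wt}^{\min}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hig}{\mathrm{Higgs}}
\newcommand{\Bun}{\mathrm{Bun}}

\begin{document}

\begin{abstract}
P\u adurariu and Toda proved that the ind-limit category of the stack of all $G$-Higgs bundles on a curve is compactly generated, and that its compact objects decompose semiorthogonally into quasi-BPS categories of Levi subgroups. We give a short proof of this theorem, for every reductive group and in every genus.

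The main step is a maximum principle for weights along a $\Theta$-stratum, which comes from the convexity of a piecewise linear function of one variable. It replaces the use of magic categories, the Borel--Weil--Bott theorem, matrix factorizations, twisted Higgs bundles and good moduli spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In this paper, we give a short proof of the structure theorem of P\u adurariu--Toda~\cite{PT} for the \textit{limit category} of Higgs bundles. This category is the automorphic side of their version of the Dolbeault geometric Langlands conjecture. It lives on the non-quasi-compact stack of all Higgs bundles, and it is defined by a bound on weights at every map from $\bgm$.

The ground field $k$ is algebraically closed and has characteristic zero. We fix a smooth projective curve $C$ of genus $g$ and a connected reductive group $G$, together with $\chi\in\pi_1(G)$ and a character $w\in Z(G)^{\vee}$ of the center. The rest of the notation in the next statement is explained in Subsection~\ref{subsec:higgs}.

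\begin{thm}\emph{(\cite[Theorems~1.2 and~7.18]{PT})}\label{thm:main}
The category $\IndL(\Hig_G(\chi))_w$ is generated by its compact objects, and these have a semiorthogonal decomposition into quasi-BPS categories
\begin{align}\label{sod:main}
\LL(\Hig_G(\chi))_w=\left\langle \bT_M(\chi_M)_{w_M} :
\begin{array}{l}\mu_M(\chi_M)\in N(T)^{W_M}_{\mathbb{Q}+}\\ \mu_M(w_M)=\mu_G(w)\end{array}\right\rangle .
\end{align}
The summands are indexed by the standard parabolic subgroups $P\subset G$, with Levi quotient $M$, and the pairs $(\chi_M,w_M)\in\pi_1(M)\times Z(M)^{\vee}$ over $(\chi,w)$ which satisfy the two displayed conditions.
\end{thm}

The embeddings and the order are the same as in~\cite{PT}. A summand is embedded by parabolic induction onto a Harder--Narasimhan stratum, followed by the left adjoint of restriction to an open substack. More unstable strata lie further to the left.

\subsection{A maximum principle for weights}
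Let $\sS$ be a $\Theta$-stratum in a quasi-compact stack $\M$ with self-dual cotangent complex. Let $\zZ$ be its center and $j\colon\M_\circ\hookrightarrow\M$ its complement. Each point of $\zZ$ carries a canonical cocharacter $\lambda$. By the window theorem~\cite{HLa}, a coherent complex on $\M_\circ$ has a unique extension $\E$ whose $\lambda$-weights lie in a prescribed half-open interval. That theorem says nothing about other cocharacters, while the limit category imposes a bound for each of them. The difficulty in Theorem~\ref{thm:main} is to show that $\E$ satisfies all these bounds if $j^*\E$ does.

We prove this in Proposition~\ref{prop:max}. Let $e(\nu)$ be the amount by which the highest $\nu$-weight of $\E$ exceeds its allowed value. For $\nu$ commuting with $\lambda$, consider
\begin{align*}
\varphi(t)=e(\nu+t\lambda).
\end{align*}
It is a difference of the support functions of two polygons: the Newton polygon of a fiber of $\E$, and the polygon of allowed weights. The argument has three parts.

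\vspace{2mm}
{\bf (i) Support.} If $\varphi(t)>0$, the part of $\E$ of highest $(\nu+t\lambda)$-weight violates the bound. So this part vanishes off $\sS$.

\vspace{2mm}
{\bf (ii) Convexity.} A Koszul complex then shows that the corresponding edge of the Newton polygon is at least as long as the parallel edge of the allowed polygon. This says that $\max(\varphi,0)$ is convex.

\vspace{2mm}
{\bf (iii) Behavior at infinity.} The window condition says that $\max(\varphi,0)$ vanishes near $-\infty$ and has slope zero near $+\infty$. Hence it vanishes identically, and $e(\nu)\leq0$.

\subsection{Relation to earlier work}
The proof in~\cite{PT} first treats the magic categories of self-dual representations \cite[Section~6]{PT}. That part rests on the generators and the weight polytope induction of \v{S}penko--Van den Bergh~\cite{SvdB} and Halpern-Leistner--Sam~\cite{HLS}, and on the Borel--Weil--Bott theorem. The Higgs stack is then reduced to this case \cite[Sections~8 and~10]{PT}. The reduction embeds it in a stack of twisted Higgs bundles, passes to matrix factorizations, takes local models at polystable points, and modifies them to be self-dual.

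Toda~\cite{Tod} recently extended the theorem to symmetric stacks whose strata have centers with good moduli spaces. His proof also goes through local models and the Koszul equivalence, and it invokes the local result of~\cite{PT}. The decompositions of~\cite{BPT} are of a different kind: they concern all coherent sheaves on a stack with a good moduli space. None of these results is used here.

Our inputs are the window theorem~\cite{HLa,HLb}, which grew out of~\cite{Seg,HL15,BFK}, the Harder--Narasimhan stratification, and standard facts about torus actions and limits of dg-categories.

Several parts of the proof follow earlier ideas. Lemma~\ref{lem:chart}~(i) is a variant of~\cite[Lemma~3.7]{PT}. Lemma~\ref{lem:special} and Proposition~\ref{prop:ind} adapt~\cite[Proposition~6.3]{PT} to quasi-smooth stacks; see also~\cite[Section~3]{Tod}. Section~\ref{sec:higgs} follows the end of the proof in~\cite[Section~8]{PT}, which in turn uses the method of Drinfeld--Gaitsgory~\cite{DG}. We include proofs of all these steps. The observation that a complex supported on an unstable stratum is at least as wide as a Koszul complex is basic in the theory of windows~\cite{Seg,HL15}. Conditions on Newton polytopes of fibers are familiar from K-theoretic stable envelopes~\cite{Oko,RTV}. What we add is the convexity argument of Proposition~\ref{prop:max}.

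\section{Preliminaries}
In this section, we fix notation and recall limit categories and the window theorem.

\subsection{Conventions on stacks}
Stacks are derived and locally of finite presentation over $k$, and points are $k$-points. Functors, fiber products and zero loci are derived, and $\Coh$ is the dg-category of bounded complexes with coherent cohomology. In a semiorthogonal decomposition there are no morphisms from right to left.

We call a stack $\M$ \textit{self-dual} if it is quasi-smooth and quasi-compact, has affine diagonal, and satisfies $\bL_\M\simeq\bT_\M$. At a point $x$ of such a stack, the cohomology groups of $\bL_\M|_x\simeq\bT_\M|_x$ in degrees $-1,0,1$ are representations
\begin{align*}
\fg_x,\qquad T_x\cong T_x^{\vee},\qquad \fg_x^{\vee}
\end{align*}
of $\Aut(x)$, where $\fg_x$ is the Lie algebra. We put $\bD=\mathcal{H}om(-,\mathcal{O}_\M)$, which is an anti-equivalence of $\Coh(\M)$.

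\subsection{Notations for weights}
Cocharacters of a torus $A$ are written additively. Let $F$ be a complex of $A$-representations and $\nu$ a cocharacter. We write $\wt_\nu(F)$ for the set of $\nu$-weights of $H^*(F)$, and $\wmax_\nu(F)$, $\wmin_\nu(F)$ for its supremum and infimum. In particular $\wmax_\nu(0)=-\infty$. The summands of zero and of positive weight are $F^{\nu}$ and $F^{\nu>0}$, and similarly for other inequalities.

If $H^*(F)$ is finite dimensional, let $d_a$ be the Euler characteristic of the summand of weight $a$, and set
\begin{align*}
c_\nu(F)=\sum_a a\,d_a,\qquad c^+_\nu(F)=\sum_{a>0}a\,d_a .
\end{align*}
We extend $c_\nu$ linearly to real characters. For a representation $U$, let $\Lambda(U)=\bigoplus_i\wedge^iU[i]$ be the exterior algebra with zero differential. Then
\begin{align}\label{eq:c}
c_\nu^+(F)-c_\nu^+(F^\vee)=c_\nu(F),\qquad \wmax_\nu(\Lambda(U))=c_\nu^+(U).
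\end{align}

\subsection{Attracting and fixed loci}\label{subsec:BB}
Let $A$ act on a smooth separated scheme $Y$ of finite type, with a fixed point $y$. Every $A$-stable open neighborhood of $y$ contains an affine one~\cite{Sum}. To \textit{shrink} $Y$ means to replace it by such an affine neighborhood.

Suppose that $Y$ is affine and $\lambda$ is a cocharacter. Let $Y^0\subset Y^+\subset Y$ be the fixed locus of $\lambda$ and the locus where $\lim_{t\to0}\lambda(t)y'$ exists. By~\cite{BB}, these are smooth closed subschemes with tangent spaces $(T_yY)^{\lambda}$ and $(T_yY)^{\lambda\geq0}$ at $y$. The limit map $\pi\colon Y^+\to Y^0$ is smooth, and $\pi^{-1}(y)$ is $\lambda$-equivariantly isomorphic to $(T_yY)^{\lambda>0}$.

\subsection{Limit categories}
Let $\M$ be self-dual and $\delta\in\mathrm{Pic}(\M)_{\mathbb{R}}$. A \textit{graded point} is a map $\bgm\to\M$, that is, a point $x$ with a cocharacter $\nu$ of $\Aut(x)$. Its \textit{regularization} \cite[Construction~3.2.2]{HLa} is the essentially unique extension
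\begin{align*}
\Spec\Lambda(\fg_x)/\Gm\to\M
\end{align*}
which induces an isomorphism on $\mathcal{H}^{-1}$ of the cotangent complexes at $x$. The pull-back of $\E\in\Coh(\M)$ is a graded $\Lambda(\fg_x)$-module $\E^{\reg}_\nu$ with finite dimensional cohomology.

\begin{defn}(\cite[Definition~3.3]{PT})
The \textit{limit category} $\LL(\M)_\delta$ is the full subcategory of those $\E\in\Coh(\M)$ for which
\begin{align}\label{eq:def}
\wt_\nu(\E_\nu^{\reg})\subset\left[-\tfrac12c^+_\nu(T_x),\tfrac12c^+_\nu(T_x)\right]+\tfrac12c_\nu(\fg_x)+c_\nu(\delta|_x)
\end{align}
at every graded point $(x,\nu)$.
\end{defn}

It is closed under shifts, cones and direct summands. We define the \textit{excess} of $\E$ by
\begin{align}\label{eq:excess}
e_\E(x,\nu)=\wmax_\nu(\E_\nu^{\reg})-\tfrac12c^+_\nu(T_x)-\tfrac12c_\nu(\fg_x)-c_\nu(\delta|_x).
\end{align}
The lower bound in~\eqref{eq:def} for $\nu$ is the upper bound for $-\nu$. Hence $\E$ lies in $\LL(\M)_\delta$ if and only if $e_\E\leq0$ at every graded point.

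\begin{lemma}\label{lem:min}
(i) If $\fg_x^{\nu<0}=0$, then $\wmin_\nu(\E^{\reg}_\nu)=\wmin_\nu(\E|_x)$.

(ii) If $\nu$ acts trivially on $\fg_x$ and $T_x$, then~\eqref{eq:def} holds if and only if $\E|_x$ is concentrated in weight $c_\nu(\delta|_x)$.
\end{lemma}
\begin{proof}
We have $\E|_x=\E^{\reg}_\nu\otimes_{\Lambda(\fg_x)}k$, and in case (i) the algebra $\Lambda(\fg_x)$ has non-negative weights. The bar complex gives $\wmin_\nu(\E|_x)\geq\wmin_\nu(\E_\nu^{\reg})$. The powers of the augmentation ideal give a finite filtration of $\E_\nu^{\reg}$ with graded pieces $\E|_x\otimes\wedge^i\fg_x[i]$, and this gives the opposite inequality. Part (ii) follows by applying (i) to $\nu$ and $-\nu$.
\end{proof}

\subsection{\texorpdfstring{Windows for a $\Theta$-stratum}{Windows for a Theta-stratum}}\label{subsec:window}
We refer to~\cite{HLa} for the facts in this subsection. Put $\Theta=\mathbb{A}^1/\Gm$, $\Filt(\M)=\mathrm{Map}(\Theta,\M)$ and $\Grad(\M)=\mathrm{Map}(\bgm,\M)$. At a graded point $(x,\lambda)$, regarded also as a split filtration, their tangent complexes are
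\begin{align}\label{eq:tangent}
\bT_{\Filt(\M)}|_{(x,\lambda)}=(\bT_\M|_x)^{\lambda\geq0},\qquad \bT_{\Grad(\M)}|_{(x,\lambda)}=(\bT_\M|_x)^{\lambda}.
\end{align}
These identifications are functorial in the stack and hold in families. They do not require self-duality.

A \textit{$\Theta$-stratum} is an open and closed substack $\sS\subset\Filt(\M)$ on which evaluation at $1$ is a closed immersion. It is the preimage, under evaluation at $0$, of an open and closed substack $\zZ\subset\Grad(\M)$, its \textit{center}. We use the notation
\begin{align*}
\zZ\stackrel{q}{\longleftarrow}\sS\stackrel{p}{\longrightarrow}\M\stackrel{j}{\longleftarrow}\M_\circ=\M\setminus\sS,\qquad\Upsilon=p_*q^*.
\end{align*}
A point of $\zZ$ is written $z=(x,\lambda)$, and $\Coh(\zZ)=\bigoplus_{a\in\mathbb{Z}}\Coh(\zZ)_a$ is the decomposition by $\lambda$-weights.

Let $\M$ be self-dual. Then $\zZ$ is self-dual by~\eqref{eq:tangent}. The closed immersion $p$ preserves automorphism groups, so~\eqref{eq:tangent} also gives
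\begin{align}\label{eq:nonneg}
\mathcal{H}^{-1}(\bL_\M|_x)^{\lambda<0}=\fg_x^{\lambda<0}=0\qquad\text{for }(x,\lambda)\in\zZ .
\end{align}
We set
\begin{align}\label{eq:nm}
\delta'=\delta|_\zZ\otimes\det\big((\bL_\M|_\zZ)^{\lambda>0}\big)^{-1/2},\quad n=c_\lambda^+(\bL_\M|_x),\quad m=c_\lambda(\delta|_x)-\tfrac n2 .
\end{align}
Thus $m$ is the $\lambda$-weight of $\delta'$. The numbers $n$ and $m$ are locally constant on $\zZ$. We assume that they are constant, as they will be for Higgs bundles.

The window theorem for quasi-smooth stacks has~\eqref{eq:nonneg} as its hypothesis, so it applies to $\sS$.

\begin{thm}\emph{(\cite[Theorem~3.3.1]{HLa}; see also \cite[Theorems~2.1 and~3.2]{HLb})}\label{thm:window}
The functor $\Upsilon\colon\Coh(\zZ)_a\to\Coh(\M)$ is fully faithful; let $\cC_a$ be its image. For each $u\in\mathbb{Z}$ there is a semiorthogonal decomposition
\begin{align*}
\Coh(\M)=\langle\ldots,\cC_{u-2},\cC_{u-1},\W_u,\cC_u,\cC_{u+1},\ldots\rangle
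\end{align*}
in which $j^*\colon\W_u\to\Coh(\M_\circ)$ is an equivalence. Moreover:
\begin{enumerate}
\item[(i)] $\Hom(\E,\cC_a)=0$ for all $a<u$ if and only if $\wmin_\lambda(\E|_x)\geq u$ for all $(x,\lambda)\in\zZ$;
\item[(ii)] $\Hom(\cC_a,\E)=0$ for all $a\geq u$ if and only if $\wmin_\lambda((\bD\E)|_x)>-u-n$ for all $(x,\lambda)\in\zZ$.
\end{enumerate}
\end{thm}

Part (ii) is also expressed in these references by the weights of $p^!\E$. The form above follows from (i) applied to $\bD\E$. Indeed $p^!\mathcal{O}_\M$ is a shift of the line bundle $\det\bL_p$, which has weight $-n$, so Grothendieck duality gives $\bD\cC_a=\cC_{-a-n}$.

\section{Limit categories in a local model}\label{sec:local}
In this section, we express the excess through fibers of perfect complexes on smooth varieties. We then compute it for windows and for the functor $\Upsilon$.

\subsection{Charts and slices}
\begin{defn}
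A \textit{chart} $(Y,H,V,s)$ of a self-dual stack $\M$ consists of a linear algebraic group $H$, a smooth separated $H$-scheme $Y$ of finite type, an equivariant map $s\colon Y\to V$ to a representation, with zero locus $i\colon X\hookrightarrow Y$, and a smooth morphism $f\colon X/H\to\M$. It is \textit{global} if $f$ is an equivalence. For $\E\in\Coh(\M)$ we put $\E_Y=i_*f^*\E$, a perfect complex on $Y/H$.

Let $A\to\Aut(x)$ be a homomorphism from a torus. A \textit{slice} at $(x,A)$ is a chart with $H=A$ and $Y$ affine, together with a fixed point $y\in X$ over $x$ inducing the given homomorphism, such that $ds_y=0$ and $f$ induces $T_yY\cong T_x$.
\end{defn}

Consider any chart in which $H$ is a torus, and a fixed point $y\in X$ with $ds_y=0$. Put $x=f(y)$. Since $f$ is smooth, $V^\vee\cong\mathcal{H}^{-1}(\bL_\M|_x)=\fg_x$. So the map from $X\times_Y\{y\}=\Spec\Lambda(V^\vee)$ to $\M$ regularizes $(x,\nu)$ for every cocharacter $\nu$ of $H$. By base change,
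\begin{align}\label{eq:fiber}
\E_\nu^{\reg}\cong\E_Y|_y .
\end{align}

\begin{lemma}\label{lem:chart}
(i) In any chart, let $y\in X$ be fixed by a cocharacter $\nu$ of $H$, and put $x=f(y)$. Then
\begin{align}\label{eq:chart}
e_\E(x,\nu)=\wmax_\nu(\E_Y|_y)-c_\nu^+(V^\vee)-\tfrac12c^+_\nu(\bL_\M|_x)-c_\nu(\delta|_x).
\end{align}
The last three terms are constant in connected families of graded points of $X/H$.

(ii) If $\M$ has a global chart, then it has a slice at every $(x,A)$.
\end{lemma}
\begin{proof}
Take a chart, a point $y\in X$, and a homomorphism from a torus $A$ to the stabilizer of $y$. We cut down $Y$ twice, shrinking as needed.

An $A$-equivariant lift of $T_y^\vee Y$ to functions vanishing at $y$ defines an equivariant \'etale map from a neighborhood of $y$ to $T_yY$. Let $Y_1$ be the preimage of an $A$-stable complement to the tangent space of the orbit $Hy$. Then $Y_1/A\to Y/H$ is smooth near $y$. So $(Y_1,A,V,s)$ is a chart, and $\E_{Y_1}|_y=\E_Y|_y$.

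Next choose an $A$-stable splitting $V=V'\oplus V''$ with $V''=\mathrm{Im}(ds_y)$, and write $s=(s',s'')$. As $ds_y$ vanishes along the orbit, $s''|_{Y_1}$ is smooth at $y$. Let $Y_2\subset Y_1$ be its zero locus. Then $(Y_2,A,V',s')$ is a chart with the same zero locus as $(Y_1,A,V,s)$. It satisfies $ds'_y=0$ and $T_yY_2\cong\mathcal{H}^0(\bT_{X/H}|_y)$. If the original chart is global, this is a slice, which proves (ii).

For (i), take $A=\Gm$ acting through $\nu$. By~\eqref{eq:fiber} and Lemma~\ref{lem:koszul} below,
\begin{align*}
\E_Y|_y\cong\E_\nu^{\reg}\otimes\Lambda((V'')^\vee),\qquad V^\vee\cong\fg_x\oplus(V'')^\vee .
\end{align*}
Hence $\wmax_\nu(\E_Y|_y)-c^+_\nu(V^\vee)=\wmax_\nu(\E^{\reg}_\nu)-c^+_\nu(\fg_x)$. The class of $\bL_\M|_x$ is $T_x-\fg_x-\fg_x^\vee$, so~\eqref{eq:c} gives
\begin{align*}
c_\nu^+(\fg_x)+\tfrac12c_\nu^+(\bL_\M|_x)=\tfrac12c_\nu^+(T_x)+\tfrac12c_\nu(\fg_x).
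\end{align*}
This proves~\eqref{eq:chart}. The assertion about families holds because the weight summands of a perfect complex have locally constant Euler characteristic.
\end{proof}

The proof above relied on a standard computation.

\begin{lemma}\label{lem:koszul}
Let $\kappa\colon Y'\hookrightarrow Y$ be an $A$-equivariant closed immersion of smooth affine schemes, with conormal space $N$ at a fixed point $y\in Y'$. For $F\in\Coh(Y'/A)$ we have $(\kappa_*F)|_y\cong F|_y\otimes\Lambda(N)$.
\end{lemma}
\begin{proof}
Near $y$, an equivariant lift of $N$ to the ideal of $Y'$ cuts out $Y'$ by a regular sequence. So $Y'\times_Y\{y\}=\Spec\Lambda(N)$. The projection from this scheme to $Y'$ is equivariantly homotopic to the constant map, because the successive obstructions lie in $\mathrm{Ext}^l_A(T_y^\vee Y',\wedge^lN)=0$ for $l\geq1$. Now apply base change.
\end{proof}

\begin{remark}
In~\cite{PT}, the condition~\eqref{eq:def} is also imposed over field extensions $k'/k$. As noted there, this gives the same category. In a global chart the reason is visible in~\eqref{eq:chart}. We may take $k'$ algebraically closed and conjugate $\nu$ to a cocharacter of $H$ defined over $k$. The $\nu$-fixed points of $X$ with positive excess then form a closed subset defined over $k$, which is empty if it has no $k$-point.
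\end{remark}

From now until the end of Section~\ref{sec:sod}, $\M$ is a self-dual stack with a global chart, and $\sS$ is a $\Theta$-stratum as in Subsection~\ref{subsec:window}.

\subsection{The excess along the center}
A graded point of $\zZ$ is a point $z=(x,\lambda)$ with a cocharacter $\nu$ of $\Aut(x)$ commuting with $\lambda$. Along $\sS$, it is enough to test these.

\begin{lemma}\label{lem:special}
Let $\E\in\Coh(\M)$. If $j^*\E\in\LL(\M_\circ)_\delta$ and $e_\E(x,\nu)\leq0$ for every graded point $(z,\nu)$ of $\zZ$, then $\E\in\LL(\M)_\delta$.
\end{lemma}
\begin{proof}
A graded point $(x',\nu')$ of $\M$ outside $\M_\circ$ is a graded point of $\sS$, hence a map $\Theta\times\bgm\to\M$. Pulling back to $\mathbb{A}^1\times\bgm$, we get a family of graded points. It is isomorphic to $(x',\nu')$ at each $t\neq0$, and its value $(x,\nu)$ at $t=0$ comes from a graded point of $\zZ$. Apply~\eqref{eq:chart} in a global chart. Each weight summand of the pull-back of $\E_Y$ has closed support in $\mathbb{A}^1$, and the other terms are constant. Therefore $e_\E(x',\nu')\leq e_\E(x,\nu)\leq0$.
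\end{proof}

The next lemma translates the conditions of Theorem~\ref{thm:window}.

\begin{lemma}\label{lem:window}
For $\E\in\Coh(\M)$ and $(x,\lambda)\in\zZ$, we have
\begin{align*}
e_\E(x,-\lambda)=m-\wmin_\lambda(\E|_x),\qquad e_\E(x,\lambda)=-m-n-\wmin_\lambda((\bD\E)|_x).
\end{align*}
\end{lemma}
\begin{proof}
Take a slice for $\lambda\colon\Gm\to\Aut(x)$, so that $V^\vee\cong\fg_x$. By self-duality $c^+_{\pm\lambda}(\bL_\M|_x)=n$. Hence~\eqref{eq:chart} and~\eqref{eq:nonneg} give
\begin{align*}
e_\E(x,-\lambda)&=m-\wmin_\lambda(\E_Y|_y),\\
e_\E(x,\lambda)&=\wmax_\lambda(\E_Y|_y)-c_\lambda(\fg_x)-m-n .
\end{align*}
By Grothendieck duality for $i$, the complex $(\bD\E)_Y$ is a shift of $\E_Y^\vee\otimes\det V^\vee$. Its lowest weight at $y$ is therefore $c_\lambda(\fg_x)-\wmax_\lambda(\E_Y|_y)$. Now use~\eqref{eq:fiber} and Lemma~\ref{lem:min}~(i) for $\E$ and for $\bD\E$.
\end{proof}

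\subsection{\texorpdfstring{The $\Theta$-stratum in a slice}{The Theta-stratum in a slice}}\label{subsec:slice}
Let $(z,\nu)$ be a graded point of $\zZ$, with $z=(x,\lambda)$. It gives a homomorphism $A=\Gm^2\to\Aut(x)$, and we regard $\nu,\lambda$ as the standard basis of the cocharacters of $A$. Choose a slice $(Y,A,V,s)$ at $(x,A)$, and let $\pi\colon Y^+\to Y^0$ be the limit map for $\lambda$.

The formation of derived fixed and attracting loci commutes with fiber products. So those of $X=Y\times_V\{0\}$ are
\begin{align*}
X^0=Y^0\times_{V^\lambda}\{0\},\qquad X^+=Y^+\times_{V^{\lambda\geq0}}\{0\}.
\end{align*}
By~\eqref{eq:nonneg} we have $V^{\lambda\geq0}=V^\lambda$. Hence $s|_{Y^+}=s\circ\pi$, and
\begin{align}\label{eq:X+}
X^+=X^0\times_{Y^0}Y^+ .
\end{align}

\begin{lemma}\label{lem:stratum}
After shrinking $Y$, the map $f$ induces a commutative diagram
\begin{align*}
\begin{CD}
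X^0/A @<{\pi}<< X^+/A @>>> X/A\\
@VVV @VVV @VV{f}V\\
\zZ @<{q}<< \sS @>{p}>> \M .
\end{CD}
\end{align*}
The left vertical arrow makes $(Y^0,A,V^\lambda,s)$ a slice of $\zZ$ at $(z,A)$. The right square is Cartesian over an $A$-stable open neighborhood of $y$ in $X$.
\end{lemma}
\begin{proof}
Composition with $f$ gives such a diagram with $\Grad(\M)$ and $\Filt(\M)$ in place of $\zZ$ and $\sS$. The point $y\in X^0$ maps to $z$. We shrink $Y$ so that all of $X^0$ maps to the open substack $\zZ$. Then $X^+$ maps to $\sS$. By~\eqref{eq:tangent}, the relative tangent complex of $X^0/A\to\zZ$ is the weight zero part of $\bT_f$, so this map is smooth. It is a slice because $ds_y=0$ and $T_yY^0\cong T_x^\lambda$.

The map $X^+/A\to\sS\times_\M(X/A)$ is a closed immersion, since both sides are closed in $X/A$. By~\eqref{eq:tangent}, its relative tangent complex at $y$ is a shift of $(\bT_f|_y)^{\lambda<0}$. In a slice, the cohomology of $\bT_f|_y$ consists of the kernel and cokernel of $\mathrm{Lie}(A)\to\fg_x$, and these have no negative weights by~\eqref{eq:nonneg}. So the closed immersion is \'etale at $y$, hence an isomorphism near $y$.
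\end{proof}

\begin{prop}\label{prop:ind}
For $\F\in\Coh(\zZ)$, we have $\Upsilon\F\in\LL(\M)_\delta$ if and only if $\F\in\LL(\zZ)_{\delta'}$.
\end{prop}
\begin{proof}
Since $j^*\Upsilon\F=0$, by Lemma~\ref{lem:special} it suffices to show that
\begin{align}\label{eq:ind}
e_{\Upsilon\F}(x,\nu)=e_\F(z,\nu)
\end{align}
for every graded point $(z,\nu)$ of $\zZ$, where the right-hand side is formed with $\delta'$.

By Lemma~\ref{lem:stratum}, \eqref{eq:X+} and base change, $(\Upsilon\F)_Y$ agrees near $y$ with the push-forward of $\pi^*\F_{Y^0}$ along $Y^+\hookrightarrow Y$. The conormal space of $Y^+$ at $y$ is $N=(T_x^{\lambda<0})^\vee\cong T_x^{\lambda>0}$. So~\eqref{eq:fiber} and Lemma~\ref{lem:koszul} give $(\Upsilon\F)^{\reg}_\nu\cong\F^{\reg}_\nu\otimes\Lambda(N)$. Moreover
\begin{align*}
T_x\cong T_z\oplus N\oplus N^\vee,\qquad \fg_x=\fg_z\oplus\fg_x^{\lambda>0},
\end{align*}
and the class of $(\bL_\M|_x)^{\lambda>0}$ is $N-\fg_x^{\lambda>0}$. By~\eqref{eq:excess} and~\eqref{eq:nm}, the difference of the two sides of~\eqref{eq:ind} is therefore
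\begin{align*}
c_\nu^+(N)-\tfrac12c^+_\nu(N\oplus N^\vee)-\tfrac12c_\nu(\fg_x^{\lambda>0})-\tfrac12\big(c_\nu(N)-c_\nu(\fg_x^{\lambda>0})\big),
\end{align*}
unless both sides are $-\infty$. This is zero by~\eqref{eq:c}.
\end{proof}

\section{\texorpdfstring{Semiorthogonal decomposition along a $\Theta$-stratum}{Semiorthogonal decomposition along a Theta-stratum}}\label{sec:sod}
In this section, we prove the maximum principle and deduce the decomposition for a single stratum.

\subsection{The maximum principle}
\begin{prop}\label{prop:max}
Let $\E\in\Coh(\M)$ satisfy $j^*\E\in\LL(\M_\circ)_\delta$. Suppose that
\begin{align}\label{eq:ends}
e_\E(x,-\lambda)<0,\qquad e_\E(x,\lambda)\leq0\qquad\text{for all }(x,\lambda)\in\zZ .
\end{align}
Then $\E\in\LL(\M)_\delta$.
\end{prop}
\begin{proof}
Fix a graded point $(z,\nu)$ of $\zZ$ and a slice as in Subsection~\ref{subsec:slice}. By Lemma~\ref{lem:special}, we only have to show that $e_\E(x,\nu)\leq0$.

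\begin{step}
The excess as a piecewise linear function.
\end{step}
Let $\Pi\subset\mathbb{Z}^2$ be the finite set of $A$-weights of $H^*(\E_Y|_y)$. We may assume that it is not empty. The $A$-weights $\beta$ of $T_x$, counted with multiplicity, are symmetric under $\beta\mapsto-\beta$. By~\eqref{eq:excess} and~\eqref{eq:fiber}, every cocharacter $\xi$ of $A$ satisfies
\begin{align}\label{eq:polygon}
e_\E(x,\xi)=\max_{\gamma\in\Pi}\langle\gamma,\xi\rangle-\frac14\sum_\beta|\langle\beta,\xi\rangle|-\ell(\xi),
\end{align}
where $\ell$ is linear. We use this formula to define $e_\E(x,\xi)$ for real $\xi$, and put
\begin{align*}
\varphi(t)=e_\E(x,\nu+t\lambda),\qquad t\in\mathbb{R}.
\end{align*}
The function $\varphi$ is continuous and piecewise linear. It has finitely many break points, all rational.

\begin{step}
The slope of $\varphi$ does not drop at a point where $\varphi>0$.
\end{step}
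Let $t$ be rational with $\varphi(t)>0$. Choose a cocharacter $\xi$ which is a positive multiple of $\nu+t\lambda$, so that $e_\E(x,\xi)>0$. Let $\Pi_\xi\subset\Pi$ be the subset on which $\xi$ attains its maximum $a$. Let $b_1,\ldots,b_r$ be the positive $\lambda$-weights of $T_x^{\xi}$; the negative ones are $-b_1,\ldots,-b_r$. By~\eqref{eq:polygon}, the slope of $\varphi$ changes at $t$ by
\begin{align}\label{eq:jump}
\max_{\gamma\in\Pi_\xi}\langle\gamma,\lambda\rangle-\min_{\gamma\in\Pi_\xi}\langle\gamma,\lambda\rangle-(b_1+\cdots+b_r).
\end{align}
We show that this number is non-negative.

Let $R\subset Y$ be the locus of $\xi$-fixed points $y'$ with $\lim_{\tau\to\infty}\lambda(\tau)y'=y$. Applying Subsection~\ref{subsec:BB} to $-\lambda$ on the smooth fixed locus of $\xi$, we get
\begin{align*}
R=\Spec k[u_1,\ldots,u_r],\qquad \text{with $u_l$ of $\lambda$-weight $b_l$}.
\end{align*}
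As $\xi$ acts trivially on $R$, the perfect complex $\E_Y|_R$ splits by $\xi$-weights. Let $\mathcal{G}$ be the summand of weight $a$. The set of $A$-weights of $H^*(\mathcal{G}|_y)$ is $\Pi_\xi$.

We claim that $\mathcal{G}|_{y'}=0$ for every $y'\in R\setminus\{y\}$. This is clear if $y'\notin X$, so let $y'\in X$. We have $y'\notin Y^+$, since otherwise its $\lambda$-orbit would extend to a non-constant map from $\mathbb{P}^1$ to the affine scheme $Y$. Every $A$-stable open neighborhood of $y$ in $X$ contains $y'$, so Lemma~\ref{lem:stratum} shows that $f(y')\in\M_\circ$. By hypothesis, $e_\E(f(y'),\xi)\leq0$. The closure of the $\lambda$-orbit of $y'$ is a connected curve of $\xi$-fixed points of $X$ through $y$. Hence Lemma~\ref{lem:chart}~(i) gives
\begin{align*}
\wmax_\xi(\E_Y|_{y'})-a=e_\E(f(y'),\xi)-e_\E(x,\xi)<0,
\end{align*}
which proves the claim.

Thus $\mathcal{G}$ is a complex of graded $k[u_1,\ldots,u_r]$-modules whose total cohomology is finite dimensional and non-zero. Let $v_0\leq v_1$ be the lowest and highest $\lambda$-weights of that cohomology. Put $U=\bigoplus_lku_l$. The Koszul resolution of the point $y$ gives a finite filtration of $\mathcal{G}|_y$ with graded pieces
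\begin{align*}
\mathcal{G}\otimes_k\wedge^lU[l],\qquad0\leq l\leq r .
\end{align*}
The weight $v_0$ occurs in the cohomology of the piece $l=0$ and of no other. The weight $v_1+b_1+\cdots+b_r$ occurs in the cohomology of the piece $l=r$ and of no other. So both occur in $H^*(\mathcal{G}|_y)$, and~\eqref{eq:jump} is at least $v_1-v_0\geq0$.

\begin{step}
Conclusion.
\end{step}
Put $\varphi_+=\max(\varphi,0)$. By Step~2, its slope does not drop where $\varphi_+>0$. It does not drop where $\varphi_+=0$ either, because such a point is a minimum. Hence $\varphi_+$ is convex. By~\eqref{eq:polygon},
\begin{align*}
\lim_{t\to\pm\infty}\varphi(t)/|t|=e_\E(x,\pm\lambda).
\end{align*}
So~\eqref{eq:ends} shows that $\varphi_+$ vanishes for $t\ll0$ and has slope zero for $t\gg0$. By convexity it vanishes identically. In particular $e_\E(x,\nu)=\varphi(0)\leq0$.
\end{proof}

\subsection{The left adjoint of restriction}
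\begin{thm}\label{thm:one}
The functor $j^*\colon\LL(\M)_\delta\to\LL(\M_\circ)_\delta$ has a fully faithful left adjoint $j_!$, the functor $\Upsilon$ is fully faithful on $\LL(\zZ)_{\delta'}$, and
\begin{align*}
\LL(\M)_\delta=\big\langle\Upsilon\LL(\zZ)_{\delta'},\ j_!\LL(\M_\circ)_\delta\big\rangle .
\end{align*}
\end{thm}
\begin{proof}
Put $\W=\W_{\lfloor m\rfloor+1}$, and let $j_!\colon\Coh(\M_\circ)\to\W$ be the inverse of $j^*$. If $m\notin\mathbb{Z}$, we set $\Coh(\zZ)_m=0$ and $\cC_m=0$.

By Theorem~\ref{thm:window}~(i), (ii) and Lemma~\ref{lem:window}, the objects of $\W$ satisfy~\eqref{eq:ends}. So Proposition~\ref{prop:max} gives
\begin{align*}
j_!\LL(\M_\circ)_\delta\subset\W\cap\LL(\M)_\delta .
\end{align*}
The cocharacter $\lambda$ acts trivially on $\bT_\zZ$ and with weight $m$ on $\delta'$. By Lemma~\ref{lem:min}~(ii) and Nakayama's lemma, $\LL(\zZ)_{\delta'}\subset\Coh(\zZ)_m$. Hence $\Upsilon$ is fully faithful on $\LL(\zZ)_{\delta'}$, and Proposition~\ref{prop:ind} gives
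\begin{align*}
\Upsilon\LL(\zZ)_{\delta'}\subset\cC_m\cap\LL(\M)_\delta .
\end{align*}
The two subcategories are semiorthogonal because $\Hom(\W,\cC_m)=0$.

Now let $\E\in\LL(\M)_\delta$. Then $e_\E(x,\pm\lambda)\leq0$ on $\zZ$. By Lemma~\ref{lem:window} and Theorem~\ref{thm:window}~(i), (ii), we have $\Hom(\E,\cC_a)=0$ for $a<m$ and $\Hom(\cC_a,\E)=0$ for $a>m$. Thus $\E\in\langle\cC_m,\W\rangle$. As $j^*\cC_m=0$, the corresponding triangle has the form
\begin{align*}
j_!j^*\E\to\E\to\Upsilon\F,\qquad\F\in\Coh(\zZ)_m .
\end{align*}
The first two terms lie in $\LL(\M)_\delta$, hence so does the third. By Proposition~\ref{prop:ind}, $\F\in\LL(\zZ)_{\delta'}$. This proves the decomposition. For $\E'\in\LL(\M_\circ)_\delta$, the same triangle gives
\begin{align*}
\Hom(j_!\E',\E)\cong\Hom(j_!\E',j_!j^*\E)\cong\Hom(\E',j^*\E),
\end{align*}
so $j_!$ is left adjoint to $j^*$.
\end{proof}

\section{Semiorthogonal decomposition for Higgs bundles}\label{sec:higgs}
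In this section, we apply Theorem~\ref{thm:one} to the Harder--Narasimhan strata and prove Theorem~\ref{thm:main}.

\subsection{Limit categories and quasi-BPS categories}\label{subsec:higgs}
We use the notation of~\cite[Section~7]{PT}. The cotangent stack $\Hig_G$ of $\Bun_G$ classifies pairs $(E,\phi)$, where $E$ is a $G$-bundle and $\phi\in H^0(C,\fg_E\otimes\Omega_C)$. Here $U_E$ denotes the vector bundle associated with a representation $U$. The stack is quasi-smooth, and its tangent complex is self-dual, with fibers
\begin{align}\label{eq:higgs}
\bT_{\Hig_G}|_{(E,\phi)}=\mathrm{Cone}\big([\phi,-]\colon\Gamma(C,\fg_E)\to\Gamma(C,\fg_E\otimes\Omega_C)\big).
\end{align}
The substack of Higgs bundles of degree $\chi\in\pi_1(G)$ is $\Hig_G(\chi)$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $M(T)$ and $N(T)$ be the character and cocharacter lattices. Let $M$ be the Levi quotient of a standard parabolic $P$, with Weyl group $W_M$. The inclusion $M\subset G$ gives maps $\pi_1(M)\to\pi_1(G)$ and $Z(M)^\vee\to Z(G)^\vee$. The two \textit{slope maps}, both written $\mu_M$, are
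\begin{align*}
\pi_1(M)\to\pi_1(M)_{\mathbb{Q}}\cong N(T)_{\mathbb{Q}}^{W_M},\qquad Z(M)^\vee\to Z(M)^\vee_{\mathbb{Q}}\cong M(T)_{\mathbb{Q}}^{W_M}.
\end{align*}
The set $N(T)^{W_M}_{\mathbb{Q}+}$ consists of the dominant rational cocharacters whose stabilizer in the Weyl group of $G$ is exactly $W_M$.

Fix a point $o\in C$. Applying the rational character $\mu_G(w)$ of $G$ to the universal bundle at $o$ gives a $\mathbb{Q}$-line bundle $\delta_w$. For a quasi-compact open substack $\U\subset\Hig_G(\chi)$, the category $\LL(\U)_{\delta_w}$ is an orthogonal sum over the characters of $Z(G)$. Let $\LL(\U)_w$ be the summand for $w$. By definition,
\begin{align*}
\bT_G(\chi)_w=\LL(\Hig_G(\chi)^{\mathrm{ss}})_w,\qquad\IndL(\Hig_G(\chi))_w=\lim_{\U}\Ind\LL(\U)_w ,
\end{align*}
where the limit is taken along restriction functors. The category $\LL(\Hig_G(\chi))_w$ consists of the compact objects of this limit.

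\begin{lemma}\label{lem:global}
Every quasi-compact open substack $\U\subset\Hig_G(\chi)$ has a global chart.
\end{lemma}
\begin{proof}
The image of $\U$ lies in a quasi-compact open substack of $\Bun_G(\chi)$. Such a substack has the form $Q/H$, with $Q$ smooth and quasi-projective and $H$ a linear algebraic group. For $\GL_r$ this is the usual presentation by a Quot scheme. It follows for $G\subset\GL_r$, because $\GL_r/G$ is affine and hence so is the morphism $\Bun_G\to\Bun_{\GL_r}$.

The cotangent stack of $Q/H$ is $s^{-1}(0)/H$, where $s\colon T^*Q\to\mathrm{Lie}(H)^\vee$ is the moment map. We obtain $Y$ by deleting from $T^*Q$ the closed set of points of $s^{-1}(0)$ which do not lie over $\U$.
\end{proof}

\subsection{Harder--Narasimhan strata}
By a \textit{type} we mean a pair $(P,\chi_M)$, where $P$ is a standard parabolic and $\chi_M\in\pi_1(M)$ lies over $\chi$ and satisfies $\mu_M(\chi_M)\in N(T)^{W_M}_{\mathbb{Q}+}$. We recall the standard description of the stratification.

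\begin{thm}\emph{(\cite{DP}, \cite[Section~1]{HLc})}\label{thm:HN}
Each point of $\Hig_G(\chi)$ has, for a unique type $(P,\chi_M)$, a unique reduction to a $P$-Higgs bundle whose associated $M$-Higgs bundle is semistable of degree $\chi_M$. The types can be numbered $0,1,2,\ldots$, starting with $(G,\chi)$, so that the following hold.
\begin{enumerate}
\item[(i)] The points whose type has number at most $l$ form a quasi-compact open substack $\U_l$.
\item[(ii)] The points of the $l$-th type $(P,\chi_M)$ form a possibly empty $\Theta$-stratum $\sS_l\subset\U_l$, with center $\zZ_l=\Hig_M(\chi_M)^{\mathrm{ss}}$. Its cocharacter $\lambda$ is central in $M$ and is a positive multiple of $\mu_M(\chi_M)$. The stack $\sS_l$ is the preimage of $\zZ_l$ in the stack of $P$-Higgs bundles.
\end{enumerate}
\end{thm}

The identifications in (ii) respect the derived structures, by~\eqref{eq:tangent} and~\eqref{eq:higgs}. Thus $\Upsilon$ is parabolic induction. We now identify its source.

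\begin{lemma}\label{lem:center}
For the stratum $\sS_l\subset\U_l$ and $\delta=\delta_w$, the numbers $n$ and $m$ are constant. Tensoring with a line bundle identifies the summand of $\LL(\zZ_l)_{\delta'}$ of $Z(G)$-weight $w$ with
\begin{align*}
\mathcal{A}_l=\bigoplus_{w_M}\bT_M(\chi_M)_{w_M},
\end{align*}
where $w_M\in Z(M)^\vee$ runs over the characters above $w$ with $\mu_M(w_M)=\mu_G(w)$.
\end{lemma}
\begin{proof}
Let $\fn=\fg^{\lambda>0}$, a representation of $M$. Take an $M$-Higgs bundle $z=(E,\phi)\in\zZ_l$ with image $x\in\U_l$, and a cocharacter $\nu$ of $\Aut(z)$. By Riemann--Roch, tensoring with $\Omega_C$ raises the Euler characteristic of a vector bundle by $2g-2$ times its rank. We apply this to each $\nu$-weight summand of $\fn_E$. By~\eqref{eq:higgs} and self-duality,
\begin{align*}
c_\nu\big((\bL_{\U_l}|_x)^{\lambda>0}\big)=(2g-2)\,c_\nu(\fn_E|_o).
\end{align*}
For $\nu=\lambda$ this shows that $n$ is constant, and hence so is $m=\langle\mu_G(w),\lambda\rangle-n/2$. Let $\mathcal{L}$ be the line bundle on $\zZ_l$ with fibers $(\det\fn_E|_o)^{1-g}$. Then $\delta'$ and $\delta_w\otimes\mathcal{L}$ have the same weight at every graded point, so we get an equivalence
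\begin{align*}
\otimes\mathcal{L}\colon\LL(\zZ_l)_{\delta_w}\stackrel{\sim}{\to}\LL(\zZ_l)_{\delta'} .
\end{align*}
It preserves $Z(G)$-weights, because $Z(G)$ acts trivially on $\fn$.

Decompose the weight $w$ summand of $\LL(\zZ_l)_{\delta_w}$ according to the characters $w_M$ of $Z(M)$ above $w$. A cocharacter $\nu$ of $Z(M)$ acts trivially on the tangent complex of $\zZ_l$. By Lemma~\ref{lem:min}~(ii), the summand for $w_M$ vanishes unless $\langle w_M,\nu\rangle=\langle\mu_G(w),\nu\rangle$ for all such $\nu$, that is, unless $\mu_M(w_M)=\mu_G(w)$. In that case $\delta_w|_{\zZ_l}=\delta_{w_M}$, and the summand is $\bT_M(\chi_M)_{w_M}$ by definition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Put $\mathcal{D}_l=\LL(\U_l)_w$, so that $\mathcal{D}_0=\mathcal{A}_0=\bT_G(\chi)_w$. By Lemmas~\ref{lem:global} and~\ref{lem:center}, Theorem~\ref{thm:one} applies to $\sS_l\subset\U_l$ for each $l\geq1$. The functors $j^*$ and $\Upsilon$ respect the orthogonal decompositions by $Z(G)$-weights, and hence so does the left adjoint $j_!$. We obtain fully faithful left adjoints $j_!\colon\mathcal{D}_{l-1}\to\mathcal{D}_l$ of the restriction functors and, by induction,
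\begin{align}\label{eq:finite}
\mathcal{D}_l=\langle\mathcal{A}_l,j_!\mathcal{D}_{l-1}\rangle=\langle\mathcal{A}_l,\mathcal{A}_{l-1},\ldots,\mathcal{A}_0\rangle .
\end{align}

Every quasi-compact open substack of $\Hig_G(\chi)$ lies in some $\U_l$, so the limit defining $\IndL$ can be taken over the $\U_l$. The adjunctions $(j_!,j^*)$ extend to ind-completions. A limit of cocomplete dg-categories along continuous functors with left adjoints is also the colimit along those left adjoints, and ind-completion commutes with this colimit \cite[Proposition~1.7.5 and Corollary~1.9.4]{DG}. Therefore
\begin{align*}
\IndL(\Hig_G(\chi))_w=\lim_{j^*}\Ind\mathcal{D}_l\simeq\Ind\Big(\bigcup_l\mathcal{D}_l\Big),
\end{align*}
where the union is formed along the functors $j_!$. Under this equivalence, the inclusion of $\Ind\mathcal{D}_l$ is left adjoint to restriction to $\U_l$.

In particular, $\IndL(\Hig_G(\chi))_w$ is compactly generated. Each $\mathcal{D}_l$ is idempotent complete, so their union is the whole subcategory of compact objects. By~\eqref{eq:finite},
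\begin{align*}
\LL(\Hig_G(\chi))_w=\langle\ldots,\mathcal{A}_2,\mathcal{A}_1,\mathcal{A}_0\rangle,
\end{align*}
and by the definition of $\mathcal{A}_l$ this is~\eqref{sod:main}.
\end{proof}

\end{document}
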